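\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Scholium}[Theorem]{Scholium}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tm}{\subseteq}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\Hom}{Hom}
\newenvironment{aside}{\begin{quote}\footnotesize}{\end{quote}}

\begin{document}
\title{On lifting weak proper homotopy equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
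\maketitle

\begin{small}
\begin{quote}
\begin{center}{\bf Abstract}\end{center}
Chapman and Siebenmann asked in 1976 whether every weak proper homotopy
equivalence is a proper homotopy equivalence. We prove this for maps between
locally compact ANRs, provided that one of the two spaces is finite-dimensional
or, more generally, has {\it property C at infinity}. Neither tameness nor
semistability is assumed. Between arbitrary locally compact ANRs, a weak proper
homotopy equivalence induces isomorphisms on all homotopy pro-groups. For
locally compact separable metric spaces in general, the answer to the question
is negative.
\end{quote}
\end{small}

{\footnotesize\parskip0ex\tableofcontents}

\setcounter{section}{-1}

\section{Introduction}

\subsection{The problem}
\label{SecProblem}

Two proper maps $u,v\colon X\to Y$ of locally compact spaces are {\it weakly
properly homotopic} if for each compact $K\tm Y$ there are a compact $L\tm X$
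and a homotopy from $u$ to $v$ that maps $(X\sm L)\times I$ into $Y\sm K$;
cf.\ \cite{Ch72}. The homotopy may depend on $K$. If a single homotopy serves
for all $K$, then $u$ and $v$ are {\it properly homotopic}. So the weak proper
homotopy category is a quotient of the proper homotopy category. A proper map
that is invertible in the quotient is called a {\it weak proper homotopy
equivalence}.

{\sc Chapman} and {\sc Siebenmann} \cite{CS76} asked whether invertibility
lifts.
\begin{center}
{\it Is every weak proper homotopy equivalence a proper homotopy equivalence?}
\end{center}
{\sc Edwards} and {\sc Hastings} \cite{EH76a} showed, for $\sigma$-compact
locally compact Hausdorff spaces, that such a map is weakly properly homotopic
to some proper homotopy equivalence. This does not decide the question for the
given map.

To see the difficulty, let the map be an inclusion $X\tm Y$. For suitable
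neighbourhoods of infinity $X_n\tm Y_n$, the weak inverse provides diagonals
$g_n\colon Y_{n+1}\to X_n$ in the squares of inclusions
\[
\begin{array}{ccc}
X_{n+1}    & \longrightarrow & Y_{n+1}    \\
\downarrow & \swarrow        & \downarrow \\
X_n        & \longrightarrow & Y_n
\end{array}
\]
such that both triangles commute up to homotopy. One triangle can be made to
commute strictly by altering $g_n$. The homotopy belonging to the other one then
moves the points of $X_{n+1}$ along loops in $Y_n$, and these loops need not
come from $X_n$. So it is not even clear that the inclusion is an epimorphism on
fundamental pro-groups. In particular, the proper Whitehead theorem
\cite{Br74,FTW73} cannot be applied directly, even in finite dimensions.

\subsection{Problems that remain open}

\subsubsection{ANRs without property C at infinity\,?}

I do not settle the question for all locally compact ANRs. The complement of an
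infinite torus in the Hilbert cube is a space to which part (ii) of the main
theorem does not apply; cf.\ Example \ref{ExTorus}. By part (i), a counterexample
among such spaces could not be detected by homotopy pro-groups.

\subsubsection{A finite-dimensional counterexample\,?}

The spaces in our counterexample are infinite-dimensional, and they are not
ANRs. Whether there is a finite-dimensional counterexample is left open.

\subsection{Motivation}

Arguments on ends of manifolds usually produce homotopies in one neighbourhood
of infinity at a time, hence weak equivalences. Proper simple homotopy theory
and proper surgery require proper homotopy equivalences.

Moreover, for complements of compacta in the Hilbert cube, the question asks
whether a shape equivalence is a strong shape equivalence; cf.\
\cite{EH76b,DS90} and Section \ref{SecShape}.

\subsection{Result}

A map is called {\it inessential} if it is homotopic to a locally constant map.
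A locally compact space $X$ has {\it property C at infinity} if for each sequence
$K_1,K_2,\dots$ of compact subsets there are $k\ge 1$ and open sets
$U_j\tm X\sm K_j$, $1\le j\le k$, such that each inclusion $U_j\to X\sm K_j$ is
inessential and $X\sm(U_1\cup\dots\cup U_k)$ is compact. Every
finite-dimensional locally compact ANR has this property, and so do many
infinite-dimensional ones; cf.\ Example \ref{ExC}.

{\bf Theorem} (Theorem \ref{ThMain}). {\it Let $f\colon X\to Y$ be a weak proper
homotopy equivalence between locally compact ANRs.
\begin{itemize}
\item[\rm(i)] The map $f$ induces an isomorphism on the $q$-th homotopy pro-group
at infinity, for each $q\ge 1$ and each proper base ray in $X$.
\item[\rm(ii)] If $X$ or $Y$ has property C at infinity, for instance if one of
them is finite-dimensional, then $f$ is a proper homotopy equivalence.
\end{itemize}}

{\bf Theorem} (Theorem \ref{ThCounter}). {\it There is a weak proper homotopy
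equivalence between contractible, locally compact, separable metric spaces that
is not a proper homotopy equivalence.}

The main step is to show that the loops of Section \ref{SecProblem} eventually
come from $X_0$; cf.\ Proposition \ref{PropLadder}. Assume they do not. In a
covering space, certain homotopies then have to cross the frontier of a
neighbourhood of infinity, and this forces a finiteness property of chain
complexes. That property yields a cohomology class that survives to infinity and
lives on finitely many components. The class confines the lifts of all diagonals
to these components. Two lifts must therefore choose the same component, which
leads to a contradiction.

\subsection{Acknowledgement of sources}

The theme of lifting diagrams is taken from {\sc K\"unzer}'s lifting theorem for stably commutative
diagrams in a Frobenius category \cite{Ku05}. He makes the morphisms of a diagram
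monomorphic by adding homotopically trivial summands. Then he repairs one
commutativity at a time, extending a null-homotopy along a monomorphism, in an
order that preserves the earlier repairs. His induction works as long as a
certain crown contains no circle. Section \ref{SecRepl} and Proposition
\ref{PropCompress} proceed similarly for spaces, where the single steps are
classical uses of the homotopy extension property. Here the analogue of a circle
is the loop described above. Its removal, in Sections \ref{SecSupp} and
\ref{SecLadder}, is the new ingredient.

The description of cohomology with group ring coefficients by supports is
standard; cf.\ \cite[Ch.\ VIII]{Br82}. Property C at infinity is modelled on the
property C of {\sc Haver} \cite{Ha74} and of {\sc Addis} and {\sc Gresham}
\cite{AG78}, which {\sc Ancel} \cite{An85} used in a similar way for cell-like
maps. Earlier work on the problem itself is discussed in Section \ref{SecWork}.

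\subsection{Notation and conventions}

\begin{footnotesize}
\begin{itemize}
\item[(i)] Maps are continuous, and $vu$ means $u$ followed by $v$. We write
$I=[0,1]$. Locally compact spaces are supposed to be metrisable. An ANR is an
absolute neighbourhood retract for metrisable spaces.
\item[(ii)] A {\it complex} is a locally finite simplicial complex, identified
with its realisation. A {\it pair of complexes} $(A,B)$ consists of a complex and
a subcomplex. It has the homotopy extension property, abbreviated HEP.
\item[(iii)] The {\it frontier} of a subcomplex $B$ in $A$ is the subcomplex of
those simplices of $B$ that are faces of a simplex of $A$ not belonging to $B$.
\item[(iv)] Two maps are {\it homotopic in} $R$ if they are homotopic when
regarded as maps to $R$.
\item[(v)] A map of pairs $(A,B)\to(Y,X)$ is {\it compressible} if it is
homotopic rel $B$ to a map with image in $X$.
\item[(vi)] Let $(Y,X)$ be a pair of connected complexes. A {\it filtration} is
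given by finite sets $\emptyset=V_0\tm V_1\tm\cdots$ exhausting the vertices of
$Y$. We then let $Y_n$ consist of the simplices without a vertex in $V_n$, and
$X_n:=X\cap Y_n$. The set $Y\sm Y_n$ is relatively compact, and each compact set
misses some $Y_n$. The complex $X_n$ has finitely many components: unless
$X_n=X$, each of them contains a vertex adjacent to $V_n$.
\item[(vii)] Let $\omega\colon[0,\infty)\to X$ be a proper ray in a connected
locally compact space, and let $(K_n)$ be a cofinal increasing sequence of
compact subsets. The {\it $q$-th homotopy pro-group} is the tower of the groups
$\pi_q(X\sm K_n,\omega(t_n))$, where $t_n\nearrow\infty$ is such that
$\omega([t_n,\infty))$ misses $K_n$, and where base points are changed along
$\omega$. For a disconnected ANR, we use the component containing $\omega$.
Proper homotopy equivalences induce isomorphisms of these pro-groups.
\end{itemize}
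\end{footnotesize}

\section{Supports in covering spaces}
\label{SecSupp}

\subsection{$\G$-complexes}

Let $D$ be a connected complex, let $Q\to D$ be its universal covering, and let
$\G$ be the group of deck transformations.

\begin{Definition}
A {\it $\G$-complex} is the preimage $P\tm Q$ of a subcomplex of $D$. It is
{\it cocompact} if that subcomplex is finite. The oriented simplicial chains
$\CC_*(P)$ form a complex of free $\Z\G$-modules. For a $\Z\G$-module $M$, we let
\[
\HH^*(P;M)\;:=\;\HH^*\big(\Hom_{\Z\G}(\CC_*(P),M)\big)\;.
\]
\end{Definition}

\begin{Remark}
\label{RemBasic}
We will use the following standard facts.
\begin{itemize}
\item[(i)] Cellular approximations can be taken in the quotient by $\G$ and then
lifted. So a $\G$-map of $\G$-complexes induces a $\Z\G$-linear chain map, and
$\G$-homotopic maps induce $\Z\G$-linearly homotopic chain maps.
\item[(ii)] A $\Z\G$-linear map $\varphi\colon\CC_q(P)\to\Z\G$ amounts to an
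integral cochain $\xi$ that is nonzero on only finitely many simplices of each
orbit, via $\varphi(\sigma)=\sum_\gamma\xi(\gamma^{-1}\sigma)\gamma$. This is
compatible with composition with $\Z\G$-linear maps of chains. If $P$ is
cocompact, these are the cochains of finite support. In that case, the cochain
complex computing $\HH^*(P;\Z\G)$ is the direct sum of subcomplexes, one for each
component of $P$.
\item[(iii)] If $\G\backslash P$ is connected, then $\G$ is transitive on
$\pi_0P$. So two $\G$-maps defined on $\pi_0P$ that agree on one element are
equal.
\end{itemize}
\end{Remark}

\subsection{Tame inclusions}

\begin{aside}
A homotopy that leads from one component to another has to pass the frontier.
Cutting it off there pushes all chains into the frontier.
\end{aside}

\begin{Definition}
\label{DefTame}
An inclusion $P'\tm P$ of $\G$-complexes is {\it tame} if there are a cocompact
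$\G$-complex $F\tm P$ and a $\Z\G$-linear map $h\colon\CC_*(P')\to\CC_{*+1}(P)$
such that (1) and (2) hold for each simplex $\sigma$ of $P'$.
\begin{itemize}
\item[(1)] The chain $h\sigma$ lies in the component of $P$ that contains
$\sigma$.
\item[(2)] The chain $\rho\sigma:=\sigma-\partial h\sigma-h\partial\sigma$ lies
in $F$.
\end{itemize}
Then $\rho\colon\CC_*(P')\to\CC_*(F)$ is a chain map, and $\rho\sigma$, too, lies
in the component of $P$ that contains $\sigma$.
\end{Definition}

\begin{Lemma}
\label{LemFrontier}
Let $P'\tm P\tm P''$ be $\G$-complexes such that the frontier $F$ of $P$ in $P''$
is cocompact. Let $b\colon P'\to P$ be a $\G$-map that is $\G$-homotopic in $P''$
to the inclusion. Suppose that $x$ and $b(x)$ lie in different components of $P$
for all $x\in P'$. Then $P'\tm P$ is tame.
\end{Lemma}

\begin{proof}
We may assume $b$ to be cellular. Choose a $\Z\G$-linear map
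$k\colon\CC_*(P')\to\CC_{*+1}(P'')$ such that
\[
\sigma-b_*\sigma\;=\;\partial k\sigma+k\partial\sigma\;.\tag{$*$}
\]
For a component $e$ of $P$, let $\pi_e\colon\CC_*(P'')\to\CC_*(e)$ be the
projection that annihilates the simplices not in $e$. The map
$\pi_e\partial-\partial\pi_e$ vanishes on the simplices of $P$, and it sends any
other simplex to a combination of its faces in $e$. So it takes values in
$\CC_*(F)$.

For a simplex $\sigma$ of $P'$, let $e(\sigma)$ be the component of $P$
containing it, and put $h\sigma:=\pi_{e(\sigma)}k\sigma$. Since
$e(\gamma\sigma)=\gamma e(\sigma)$, the map $h$ is $\Z\G$-linear. It satisfies
(1). Now apply $\pi_{e(\sigma)}$ to $(*)$. The term $b_*\sigma$ is annihilated,
and all faces of $\sigma$ lie in $e(\sigma)$. Hence
\[
\sigma\;=\;\pi_{e(\sigma)}\partial k\sigma+h\partial\sigma
\;\equiv\;\partial h\sigma+h\partial\sigma \pmod{\CC_*(F)}\;,
\]
which is (2).
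\end{proof}

\begin{Lemma}
\label{LemFinite}
Let $P'\tm P\tm R$ be $\G$-complexes such that $P'\tm P$ is tame, and let
$\alpha\in\HH^q(R;\Z\G)$. There is a finite set $S$ of components of $P$ with the
following property.

Each cocompact $\G$-complex $L\tm R$ with $\alpha|_L\ne 0$ contains a point $y$
such that $a(y)$ lies in a member of $S$ for every $\G$-map $a\colon L\to P'$
that is $\G$-homotopic in $R$ to the inclusion.
\end{Lemma}

\begin{proof}
Let $F$ and $\rho$ be as in Definition \ref{DefTame}. Represent $\alpha$ by an
integral cocycle $\xi$ as in Remark \ref{RemBasic}.(ii). The support of $\xi|_F$
is finite. Let $S$ be the set of components of $P$ that contain a simplex of this
support. The cocycle $\xi':=\xi\rho$ represents $\alpha|_{P'}$, and it vanishes
on each simplex of $P'$ that does not lie in a member of $S$.

Given $L$, Remark \ref{RemBasic}.(ii) provides a component $c$ of $L$ on which no
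representative of $\alpha|_L$ vanishes identically. Choose $y\in c$.

Given $a$, we may assume it to be cellular, since a homotopy in $P'$ does not
change the component of $a(y)$. The cocycle $\xi'a_*$ represents $\alpha|_L$. So
$\xi'(a_*\sigma)\ne 0$ for some simplex $\sigma$ of $c$. The chain $a_*\sigma$
lies in the component of $P$ that contains $a(y)$. Hence this component belongs
to $S$.
\end{proof}

\subsection{A class that survives}

\begin{Lemma}
\label{LemSurvive}
Let $Q_0\supseteq Q_1\supseteq\cdots$ be nonempty $\G$-complexes. Suppose that
for each $k$ there are $k'>k$ and a cocompact $\G$-complex $F_k\tm Q_k$ such that
the inclusion $\CC_*(Q_{k'})\to\CC_*(Q_k)$ is $\Z\G$-linearly homotopic to a
chain map with image in $\CC_*(F_k)$.

Then there are $n$, $q$ and $\alpha\in\HH^q(Q_n;\Z\G)$ such that each $Q_l$ with
$l\ge n$ contains a cocompact $\G$-complex $L$ with $\alpha|_L\ne 0$.
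\end{Lemma}

\begin{proof}
Passing to a subsequence, we may assume that $k'=k+1$. Write $E_k:=\CC_*(F_k)$.
We have chain maps
\[
\CC_*(Q_0)\longleftarrow E_0\longleftarrow\CC_*(Q_1)\longleftarrow E_1
\longleftarrow\cdots\;,
\]
in which each composite $\CC_*(Q_{k+1})\to\CC_*(Q_k)$ is homotopic to the
inclusion. The duals $E_k^\vee:=\Hom_{\Z\G}(E_k,\Z\G)$ form a direct system of
bounded complexes of finitely generated free right $\Z\G$-modules. Let $E^\vee$
be its direct limit. For each $\Z\G$-module $M$, we have
$\Hom_{\Z\G}(E_k,M)=E_k^\vee\otimes_{\Z\G}M$, and therefore
\[
\varinjlim\HH^*(Q_k;M)\;=\;\varinjlim\HH^*(E_k^\vee\otimes_{\Z\G}M)
\;=\;\HH^*(E^\vee\otimes_{\Z\G}M)\;.\tag{$**$}
\]

Assume that $E^\vee$ is acyclic. Then each canonical map $E_k^\vee\to E^\vee$ is
null-homotopic, its source being a bounded complex of projectives. It remains so
after tensoring with $M$. Thus the groups in $(**)$ vanish for all $M$. But for
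the trivial module $\Z$, the left hand side is the direct limit of the ordinary
cohomology groups of the nonempty spaces $\G\backslash Q_k$, in which $1\ne 0$.
This is a contradiction.

So, by $(**)$ for $M=\Z\G$, there is a class $\alpha\in\HH^q(Q_n;\Z\G)$ with
$\alpha|_{Q_l}\ne 0$ for all $l\ge n$. Since $\alpha|_{Q_{l+1}}$ is the image of
$\alpha|_{F_l}$, we may take $L=F_l$.
\end{proof}

\section{Replacement lemmata}
\label{SecRepl}

\subsection{A replacement by an inclusion}

\begin{Lemma}
\label{LemMono}
Let $f\colon X\to Y$ be a proper map of connected locally compact ANRs. There are
a pair $(Y',X')$ of connected complexes and proper homotopy equivalences
$u\colon X\to X'$ and $v\colon Y\to Y'$ such that $vf$ and $u$ are properly
homotopic in $Y'$.
\end{Lemma}

\begin{proof}
A connected locally compact metrisable space is separable. The product of a
locally compact separable ANR with the Hilbert cube is homeomorphic to the
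product of a complex with the Hilbert cube, by theorems of R.~D.~Edwards and of
Chapman; cf.\ \cite[Th.\ 44.1, Th.\ 37.2]{Ch76}. So we may assume $X$ and $Y$ to
be complexes. After a subdivision of $X$, the map $f$ has a simplicial
approximation; cf.\ \cite[\S 16]{Mu84}. The linear homotopy to it is proper, as
$Y$ is locally finite. So we may assume $f$ to be simplicial.

Let the vertex set of $Y'$ be the disjoint union of those of $X$ and $Y$. Map it
to the vertex set of $Y$ by $r$, where $r$ is given by $f$ on the first part and
by the identity on the second. The fibres of $r$ are finite. Declare a set $s$ of
vertices to be a simplex of $Y'$ if $r(s)$ is a simplex of $Y$. Then $Y'$ is
locally finite and contains $X':=X$ and $Y$ as subcomplexes, and $r\colon Y'\to Y$
is a proper simplicial retraction extending $f$. If $s$ is a simplex, then so is
$s\cup r(s)$. Hence there is a linear homotopy from the identity of $Y'$ to $r$.
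It preserves the fibres of $r$, so it is proper. Let $u$ be the identity, and let
$v$ be the inclusion.
\end{proof}

\subsection{Replacements that make a homotopy stationary}

\begin{Lemma}
\label{LemPoint}
Let $x$ be a point of a complex $A$, and let $(Y,X)$ be a pair of spaces. Let
$H\colon A\times I\to Y$ be a homotopy with $H_1(A)\tm X$. Suppose that the path
$H(x,-)$ is homotopic, rel end points, to a path $w$ in $X$. Then $H_0$ is
homotopic rel $x$ to a map with image in $X$.
\end{Lemma}

\begin{proof}
We may assume $x$ to be a vertex. By HEP, there is a homotopy in $X$ that starts
at $H_1$ and moves the image of $x$ backwards along $w$. Append it to $H$. In the
resulting homotopy, the image of $x$ describes a null-homotopic loop. By HEP for
$A\times\partial I\cup\{x\}\times I\tm A\times I$, we may replace this loop by
the constant one without changing the two ends of the homotopy.
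\end{proof}

\begin{Lemma}
\label{LemPair}
Let $(A,B)$ be a pair of complexes. If $u\colon(A,B)\to(Y,X)$ is homotopic
through maps of pairs to a map with image in $X$, then $u$ is compressible.
\end{Lemma}

\begin{proof}
Let $H$ be such a homotopy. Let $(r_t)_{t\in I}$ be a strong deformation
retraction of $A\times I$ onto $A\times\{1\}\cup B\times I$. Then
$(a,t)\mapsto H(r_t(a,0))$ compresses $u$.
\end{proof}

\subsection{A replacement that makes a deformation proper}

\begin{Lemma}
\label{LemProper}
Let $(Y,X)$ be a pair of connected complexes with a filtration, and suppose
$X\tm Y$ to be a homotopy equivalence. Suppose that for each $n$ there is
$l(n)\ge n$ such that the inclusion $(Y_{l(n)},X_{l(n)})\to(Y_n,X_n)$ is
compressible. Then $X\tm Y$ is a proper homotopy equivalence.
\end{Lemma}

\begin{proof}
Since $X$ is a strong deformation retract of $Y$, we may take $l(0)=0$. Choose
compressing homotopies $G_n\colon Y_{l(n)}\times I\to Y_n$. For a nonempty
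compact set $K\tm Y$, let $G_K:=G_n$, where $n$ is maximal with $K\tm Y_{l(n)}$.
If a sequence of compact sets $K_j$ eventually leaves each compact set, then so
does the sequence $G_{K_j}(K_j\times I)$. Empty sets are to be ignored in what
follows.

Choose a proper map $\varphi\colon Y\to[0,\infty)$. For integers $j\ge 0$, let
$K_j:=\varphi^{-1}([j-\frac12,j+\frac12])$ and $K'_j:=\varphi^{-1}([j,j+1])$.
The formula
\[
(y,t)\;\longmapsto\;G_{K_j}\big(y,\;t\,(1-2|\varphi(y)-j|)\big)
\qquad\text{for $y\in K_j$}
\]
yields $y$ on the overlaps. So it defines a proper homotopy rel $X$ from the
identity to a proper map $r$, and $r(\varphi^{-1}(j))\tm X$ for all $j$. The
formula
\[
(y,t)\;\longmapsto\;G_{r(K'_j)}\big(r(y),t\big)\qquad\text{for $y\in K'_j$}
\]
yields $r(y)$ on the overlaps, because each $G_n$ is stationary on $X$. So it
defines a proper homotopy rel $X$ from $r$ to a map with image in $X$.
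\end{proof}

\section{Lifting}

\subsection{A single end}
\label{SecLadder}

\begin{aside}
We remove the loops of Section \ref{SecProblem}, one base point at a time. No
assumption on the dimension is needed for this.
\end{aside}

\begin{Definition}
A {\it ladder} consists of nonempty connected subcomplexes $C_n\tm D_n$, $n\ge0$,
of a connected complex $D_0$, and of maps $g_n\colon D_{n+1}\to C_n$, such that
(1), (2) and (3) hold for all $n$.
\begin{itemize}
\item[(1)] We have $C_{n+1}\tm C_n$ and $D_{n+1}\tm D_n$. The frontier of
$C_{n+1}$ in $C_n$ is finite.
\item[(2)] The map $g_n$ is homotopic in $D_n$ to the inclusion.
\item[(3)] The map $g_n|_{C_{n+1}}$ is homotopic in $C_n$ to the inclusion.
\end{itemize}
\end{Definition}

\begin{Proposition}
\label{PropLadder}
For each ladder there is an $m$ such that, for every $x\in C_m$, the inclusion
$D_m\to D_0$ is homotopic rel $x$ to a map with image in $C_0$.
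\end{Proposition}

\begin{proof}
Let $Q_0\to D_0$ be the universal covering, with group $\G$. Let $P_n\tm Q_n$ be
the preimages of $C_n\tm D_n$. Lift the homotopy in (2), starting at the
inclusion. By uniqueness of lifts, we obtain a $\G$-homotopy in $Q_n$ from the
inclusion of $Q_{n+1}$ to a $\G$-map
\[
\tg_n\colon Q_{n+1}\longrightarrow P_n\;.
\]

We {\it claim} that there are $i\ge 0$ and $z\in P_{i+1}$ such that $z$ and
$\tg_i(z)$ lie in the same component of $P_0$. Assume the contrary.

{\it Step 1. The inclusion $P_{n+2}\tm P_{n+1}$ is tame for each $n\ge 0$.}

Lift the homotopy in (3), starting at $\tg_n|_{P_{n+1}}$. We obtain a
$\G$-homotopy in $P_n$ from $\tg_n|_{P_{n+1}}$ to a $\G$-map
$\tau\colon P_{n+1}\to P_{n+1}$ that covers the identity of $C_{n+1}$. Such a map
is a homeomorphism, and it maps $P_{n+2}$ onto itself.

The map $\tg_{n+1}|_{P_{n+2}}$ has image in $P_{n+1}$, and it is $\G$-homotopic
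in $Q_{n+1}$ to the inclusion. Hence we have $\G$-homotopies
\[
\tau\,\tg_{n+1}|_{P_{n+2}}\;\simeq\;\tg_n\tg_{n+1}|_{P_{n+2}}
\;\simeq\;\tg_n|_{P_{n+2}}\;\simeq\;\tau|_{P_{n+2}}
\]
in $P_n$. So $b:=\tau\,\tg_{n+1}\,\tau^{-1}\colon P_{n+2}\to P_{n+1}$ is
$\G$-homotopic in $P_n$ to the inclusion. By assumption, $z$ and $\tg_{n+1}(z)$
lie in different components of $P_0$, and thus of $P_{n+1}$, for all
$z\in P_{n+2}$. Since $\tau$ is a homeomorphism of $P_{n+1}$, also $z$ and $b(z)$
lie in different components of $P_{n+1}$ for all $z\in P_{n+2}$. The frontier of
$P_{n+1}$ in $P_n$ is cocompact by (1). So Lemma \ref{LemFrontier} applies.

{\it Step 2. A class that survives.}

The inclusion $Q_{k+3}\to Q_k$ is $\G$-homotopic to the composite of
$\tg_{k+2}$ with the inclusions $P_{k+2}\tm P_{k+1}\tm Q_k$. By Step 1, the
hypothesis of Lemma \ref{LemSurvive} holds. Let $n$ and
$\alpha\in\HH^q(Q_n;\Z\G)$ be as provided there.

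{\it Step 3. Two diagonals choose the same component.}

Apply Lemma \ref{LemFinite} to $P_{n+2}\tm P_{n+1}\tm Q_n$ and $\alpha$. Let $N$
be the cardinality of the resulting set $S$, and let $l:=n+N+3$. Choose a
cocompact $\G$-complex $L\tm Q_l$ with $\alpha|_L\ne 0$, and let $y\in L$ be as
in Lemma \ref{LemFinite}.

For each of the $N+1$ indices $i$ with $n+2\le i\le l-1$, the map $\tg_i|_L$ has
image in $P_i\tm P_{n+2}$ and is $\G$-homotopic to the inclusion in
$Q_i\tm Q_n$. So $\tg_i(y)$ lies in a member of $S$. Hence there are two such
indices $i<j$ for which $\tg_i(y)$ and $z:=\tg_j(y)$ lie in the same component of
$P_{n+1}$.

We have $z\in P_j\tm P_{i+1}$. The points $y$ and $z$ are joined by a path in
$Q_j\tm Q_{i+1}$. Its image under $\tg_i$ joins $\tg_i(y)$ and $\tg_i(z)$ in
$P_i$. So $z$ and $\tg_i(z)$ lie in the same component of $P_0$. This
contradiction proves the {\it claim}.

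Let $i$ be as in the claim, and let $m:=i+1$. By Remark \ref{RemBasic}.(iii), the
points $z$ and $\tg_i(z)$ lie in the same component of $P_0$ for {\it every}
$z\in P_m$. Since $Q_0$ is simply connected, the path that $z$ describes under the
lifted homotopy is homotopic, rel end points, to a path in $P_0$. So the path
that a point $x\in C_m$ describes under the homotopy in (2) is homotopic in
$D_0$, rel end points, to a path in $C_0$. Now Lemma \ref{LemPoint} applies.
\end{proof}

\subsection{All ends}
\label{SecEnds}

Let $(Y,X)$ be a pair of connected complexes such that $X\tm Y$ is a weak proper
homotopy equivalence, with weak inverse $g\colon Y\to X$. Letting the vertex sets
$V_n$ grow fast enough, we obtain a filtration such that, for all $n$,
\begin{itemize}
\item[(a)] $g(Y_{n+1})\tm X_n$,
\item[(b)] $g|_{Y_{n+1}}$ is homotopic in $Y_n$ to the inclusion,
\item[(c)] $g|_{X_{n+1}}$ is homotopic in $X_n$ to the inclusion.
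\end{itemize}

\begin{Lemma}
\label{LemEnds}
For each $n$ there is an $m\ge n$ such that, for every $x\in X_m$, the inclusion
into $Y_n$ of the component of $Y_m$ containing $x$ is homotopic rel $x$ to a map
with image in $X_n$.
\end{Lemma}

\begin{proof}
For $m\ge n$, call a component of $X_m$ {\it bad} if the assertion fails for one
of its points. A component of $X_m$ that contains a bad component of $X_{m+1}$ is
bad, since homotopies can be restricted.

Assume that each $X_m$ has a bad component. Since each $X_m$ has only finitely
many components, K\"onig's lemma yields bad components
$C_n\supseteq C_{n+1}\supseteq\cdots$. Let $D_m$ be the component of $Y_m$ that
contains $C_m$. By (c), we have $g(C_{m+1})\tm C_m$. As $D_{m+1}$ is connected,
(a) gives $g(D_{m+1})\tm C_m$. The homotopies in (b) and (c) restrict to
homotopies in $D_m$ and in $C_m$, respectively. A simplex of $C_m$ that is not in
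$C_{m+1}$, but has a face in $C_{m+1}$, has a vertex in $V_{m+1}$. So the frontier
of $C_{m+1}$ in $C_m$ is finite.

Up to a shift of indices, we have obtained a ladder. By Proposition
\ref{PropLadder}, some $C_m$ is not bad. This is a contradiction.
\end{proof}

\begin{Lemma}
\label{LemIness}
For each $n$ there is a $\mu(n)>n$ with the following property. If $(A,B)$ is a
pair of complexes, and if $u\colon(A,B)\to(Y_{\mu(n)},X_{\mu(n)})$ is inessential
as a map from $A$ to $Y_{\mu(n)}$, then $u$ is compressible as a map to
$(Y_n,X_n)$.
\end{Lemma}

\begin{proof}
Let $m$ be as in Lemma \ref{LemEnds}, and let $\mu(n):=m+1$. We may assume $A$ to
be connected, so that $u$ is null-homotopic. If $B=\emptyset$, we use (b).

Suppose $B\ne\emptyset$. By (c), the map $u|_B$ is homotopic in $X_m$ to
$gu|_B$. By (a), the map $gu$ is null-homotopic in $X_m$. So $u|_B$ is homotopic
in $X_m$ to a constant map, with value $x$, say. By HEP, the map $u$ is homotopic
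through maps of pairs $(A,B)\to(Y_m,X_m)$ to a map $u'$ with $u'(B)=\{x\}$. Its
image lies in the component of $Y_m$ containing $x$. Composing $u'$ with the
homotopy of Lemma \ref{LemEnds} deforms it, rel $B$, into $X_n$. Now Lemma
\ref{LemPair} applies.
\end{proof}

\subsection{Property C at infinity}

\begin{Lemma}
\label{LemInv}
Let $f\colon X\to Y$ and $g\colon Y\to X$ be proper maps of locally compact spaces
such that $fg$ is weakly properly homotopic to the identity. If $X$ has property
C at infinity, then so does $Y$.
\end{Lemma}

\begin{proof}
Given compact sets $K_j\tm Y$, choose compact sets $L_j\tm Y$ such that $fg$ and
the identity, restricted to $Y\sm L_j$, are homotopic in $Y\sm K_j$. Apply the
property of $X$ to the compact sets $f^{-1}(K_j)\cup g(L_j)$. This yields
$U'_1,\dots,U'_k$. Let $U_j:=g^{-1}(U'_j)\tm Y\sm L_j$. The inclusion
$U_j\to Y\sm K_j$ is homotopic to $fg|_{U_j}$, which is inessential. The
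complement of $U_1\cup\dots\cup U_k$ is compact, as $g$ is proper.
\end{proof}

\begin{Example}
\label{ExC}
In (ii) and (iii), let $Z$ be a compact subset of the pseudo-interior
$(0,1)^\infty$ of the Hilbert cube $I^\infty$. Then $W\sm Z\to W$ is a homotopy
equivalence for each open $W\tm I^\infty$; cf.\ \cite{Ch72}.
\begin{itemize}
\item[(i)] {\it A locally compact ANR $X$ of finite dimension $d$ has property C
at infinity.} The ANR $X\sm(K_1\cup\dots\cup K_{d+1})$ is homotopy dominated by
the nerve of a sufficiently fine open cover, which can be taken of dimension
$\le d$; cf.\ \cite[Ch.\ IV]{Hu65}. In the barycentric subdivision of this nerve,
the open stars of the barycentres of the $(j-1)$-simplices are contractible and
pairwise disjoint. Let $U_j$ be the preimage of their union, for
$1\le j\le d+1$.
\item[(ii)] {\it If $Z$ is a C-space, then $I^\infty\sm Z$ has property C at
infinity.} Being a C-space means that for each sequence of open covers
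$\mathcal U_j$ there are families $\mathcal V_j$ of disjoint open sets that refine
$\mathcal U_j$ and together cover $Z$. This holds if $Z$ is a countable union of
finite-dimensional subspaces; cf.\ \cite{AG78}.

Let $\mathcal U_j$ consist of the traces on $Z$ of the convex open subsets of
$I^\infty\sm K_j$. Finitely many families $\mathcal V_1,\dots,\mathcal V_k$ cover
$Z$. Extend the members of $\mathcal V_j$ to disjoint open subsets of $I^\infty$,
each inside a convex subset of $I^\infty\sm K_j$. Remove $Z$ from their union to
obtain $U_j$.
\item[(iii)] {\it If $Z$ is the union of contractible compact sets
$Z_1,\dots,Z_k$, for instance a suspension, then $I^\infty\sm Z$ has property C at
infinity.} In fact, $Z_j$ has an open neighbourhood that is null-homotopic in the
ANR $I^\infty\sm K_j$. Remove $Z$ from it to obtain $U_j$.
\end{itemize}
\end{Example}

\begin{aside}
\begin{Example}
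\label{ExTorus}
If $Z\tm(0,1)^\infty$ is a countably infinite product of circles, then
$I^\infty\sm Z$ does not have property C at infinity. Choose $K_j$ such that the
projection of $Z$ to its $j$-th circle extends over $I^\infty\sm K_j$. Let $x_j$
be the resulting cohomology class of degree $1$. It would vanish on $U_j$. So
$x_1\cdots x_k$ would vanish on $W\sm Z$, hence on $W$, for some open neighbourhood
$W$ of $Z$. But it does not vanish on the product of the first $k$ circles.
\end{Example}
\end{aside}

\begin{Proposition}
\label{PropCompress}
In the situation of Section {\rm\ref{SecEnds}}, suppose that $Y$ has property C at
infinity. Then for each $n$ there is an $l\ge n$ such that the inclusion
$(Y_l,X_l)\to(Y_n,X_n)$ is compressible.
\end{Proposition}

\begin{proof}
Let $n_0:=n$ and $n_j:=\mu(n_{j-1})$ for $j\ge1$; cf.\ Lemma \ref{LemIness}. Let
$K_j$ be the closure of $Y\sm Y_{n_j}$. Property C at infinity yields
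$U_1,\dots,U_k$. Choose $l\ge n_k$ such that these sets cover $Y_l$. Subdivide
$Y_l$ so that each simplex lies in some $U_j$; cf.\ \cite[\S 16]{Mu84}. Let $A_j$
be the subcomplex of the simplices that lie in $U_j$. The inclusion
$A_j\to Y_{n_j}$ is inessential. For $0\le j\le k$, let
\[
B_j\;:=\;X_l\cup A_{j+1}\cup\dots\cup A_k\;,
\]
so that $B_k=X_l$ and $B_0=Y_l$.

By descending induction on $j$, we construct maps
$r_j\colon(Y_l,B_j)\to(Y_{n_j},X_{n_j})$ that are homotopic in $Y_{n_j}$, rel
$X_l$, to the inclusion. Let $r_k$ be the inclusion.

Let $j\ge1$, and let $r_j$ be constructed. Then $r_j|_{A_j}$ is inessential in
$Y_{n_j}$. By Lemma \ref{LemIness}, it can be deformed in $Y_{n_{j-1}}$, rel
$A_j\cap B_j$, into $X_{n_{j-1}}$. Extend this deformation by the stationary one
on $B_j$, and then over $Y_l$ by HEP. Its end is $r_{j-1}$.

The map $r_0$ has image in $X_n$.
\end{proof}

\subsection{The lifting theorem}

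\begin{Theorem}
\label{ThMain}
Let $f\colon X\to Y$ be a weak proper homotopy equivalence between locally compact
ANRs.
\begin{itemize}
\item[\rm(i)] The map $f$ induces an isomorphism on the $q$-th homotopy pro-group,
for each $q\ge1$ and each proper base ray in $X$.
\item[\rm(ii)] If $X$ or $Y$ has property C at infinity, then $f$ is a proper
homotopy equivalence.
\end{itemize}
\end{Theorem}

\begin{proof}
The map $f$ is in particular a homotopy equivalence. So it matches the components
of $X$ and $Y$, which are open, and it restricts to a weak proper homotopy
equivalence between corresponding components. Property C at infinity passes to
components. Proper homotopy inverses on the components assemble to a proper
homotopy inverse, since a compact set meets only finitely many components. So we
may assume $X$ and $Y$ to be connected. By Lemmata \ref{LemMono} and
\ref{LemInv}, we may assume to be in the situation of Section \ref{SecEnds}, and,
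for (ii), that $Y$ has property C at infinity.

Ad (i). Given $n$, let $m>n$ be as in Lemma \ref{LemEnds}; any larger index serves
there as well. Let $x\in X_m$. By that lemma, the image of $\pi_q(Y_m,x)$ in
$\pi_q(Y_n,x)$ is contained in the image of $\pi_q(X_n,x)$. By (a) and (c), a
sphere in $X_m$ that is null-homotopic in $Y_m$ is null-homotopic in $X_n$. Both
statements are compatible with moving the base point along a ray in $X$. Together,
they are the usual criterion for a level morphism of towers of groups to be an
isomorphism of pro-groups.

Ad (ii). Combine Proposition \ref{PropCompress} with Lemma \ref{LemProper}.
\end{proof}

\begin{Scholium}
A weak proper homotopy equivalence between finite-dimensional manifolds, or
between finite-dimensional locally finite polyhedra, is a proper homotopy
equivalence.

{\rm This follows from Theorem \ref{ThMain}.(ii) and Example \ref{ExC}.(i).}
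\end{Scholium}

\subsection{Compacta}
\label{SecShape}

Regard compact metric spaces $Z$, $Z'$ as subsets of $(0,1)^\infty$. Shape
morphisms from $Z$ to $Z'$ correspond functorially to weak proper homotopy classes
of proper maps $I^\infty\sm Z\to I^\infty\sm Z'$; cf.\ \cite{Ch72}. Strong shape
morphisms correspond to proper homotopy classes of such maps; cf.\ \cite{EH76b}. A
map $\varphi\colon Z\to Z'$ is represented by the restriction of any extension
$\Phi\colon I^\infty\to I^\infty$ with $\Phi^{-1}(Z')=Z$.

\begin{Corollary}
\label{CorShape}
Let $Z$ and $Z'$ be compact metric spaces.
\begin{itemize}
\item[\rm(i)] A map $Z\to Z'$ that is an unpointed shape equivalence induces an
isomorphism on the $q$-th homotopy pro-group, for each $q\ge1$ and each base point
$z\in Z$.
\item[\rm(ii)] Suppose that $Z$ has the shape of a compact metric space that is a
C-space or a finite union of contractible compact sets. Then a strong shape
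morphism from $Z$ to $Z'$ is invertible if its underlying shape morphism is.
\end{itemize}
\end{Corollary}

\begin{proof}
Ad (i). Choose a ray $\omega$ in $I^\infty\sm Z$ that converges to $z$. For an
open neighbourhood $W$ of $Z$ and for large $t$, we have
$\pi_q(W\sm Z,\omega(t))\cong\pi_q(W,z)$ along $\omega$. This identifies the
homotopy pro-groups of $(I^\infty\sm Z,\omega)$ with those of $(Z,z)$, compatibly
with $\Phi$. Apply Theorem \ref{ThMain}.(i).

Ad (ii). Apply Example \ref{ExC}.(ii,\,iii), Lemma \ref{LemInv} and Theorem
\ref{ThMain}.(ii).
\end{proof}

\section{A counterexample}
\label{SecCounter}

\begin{aside}
We adjoin a diagonal freely, together with its loop, and iterate. This gives
finite chains of squares of any length. Outside the class of ANRs, all of these
chains fit into a single space.
\end{aside}

\begin{Lemma}
\label{LemChain}
There are pairs $(M_0,L_0)\tm(M_1,L_1)\tm\cdots$ of finite connected
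CW-complexes, where $M_0$ is a circle and $L_0$ is a point, such that {\rm(i)} and
{\rm(ii)} hold for all $k$.
\begin{itemize}
\item[\rm(i)] The inclusion $M_k\to M_{k+1}$ is homotopic to a map
$M_k\to L_{k+1}$ that restricts to the inclusion on $L_k$.
\item[\rm(ii)] The class of the loop $M_0$ in $\pi_1M_k$ is not in the image of
$\pi_1L_k$, the base point being $L_0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $M_{k+1}$ be obtained from $M_k\times I$ by identifying $(x,0)$ with $(x,1)$
for $x\in L_k$. Identify $M_k$ with the image of $M_k\times\{0\}$, and let
$L_{k+1}$ be the image of $M_k\times\{1\}$. The quotient map is a homotopy as
required in (i).

Write $G_k:=\pi_1L_k$ and $H_k:=\pi_1M_k$. Suppose by induction that $G_k$ embeds
into $H_k$. The space $M_{k+1}$ deformation retracts onto
$M_k\cup_{L_k}(L_k\times S^1)$. So
\[
H_{k+1}\;=\;\langle\,H_k,\,t\;\mid\;t^{-1}\gamma t=\gamma
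\text{ for }\gamma\in G_k\,\rangle\;.
\]
By Britton's lemma \cite[Ch.\ IV.2]{LS77}, the group $H_k$ embeds into this HNN
extension, and $H_k\cap t^{-1}H_kt=G_k$. The group $G_{k+1}$ is mapped
isomorphically onto $t^{-1}H_kt$. Hence $H_0\cap G_{k+1}=H_0\cap G_k$. By
induction, $H_0\cong\Z$ embeds into $H_k$ and meets $G_k$ trivially. This proves
(ii).
\end{proof}

\begin{Theorem}
\label{ThCounter}
There are a contractible, locally compact, separable metric space $Y$ and a
contractible closed subspace $X$ such that $X\tm Y$ is a weak proper homotopy
equivalence, but not a proper homotopy equivalence.
\end{Theorem}

\begin{proof}
{\it Step 1. The spaces.}

For $n\ge0$, let $S_n\tm T_n$ be the one-point compactifications of
$\coprod_{k\ge n}L_{k-n}\tm\coprod_{k\ge n}M_{k-n}$. These are compact metrisable
spaces. Mapping the summand with index $k$ into the summand with index $k$, we have
$(T_{n+1},S_{n+1})\tm(T_n,S_n)$. Applying Lemma \ref{LemChain}.(i) in each summand
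and fixing the added point, we obtain homotopies
\[
h_n\colon T_{n+1}\times I\longrightarrow T_n
\]
from the inclusion to maps $g_n\colon T_{n+1}\to S_n$ that restrict to the
inclusion on $S_{n+1}$.

In the open cone $(T_0\times[0,\infty))/(T_0\times\{0\})$, consider the subspaces
\[
X\;:=\;\bigcup_{n\ge0}S_n\times[0,n+1]\quad\tm\quad
Y\;:=\;\bigcup_{n\ge0}T_n\times[0,n+1]\;.
\]
Call the second coordinate the {\it height}. It is a proper function on $X$ and on
$Y$. Both spaces are locally compact, separable and metrisable, and both contract
to the cone point. Let $X^r$ and $Y^r$ be the subspaces of points of height
$\ge r$. Lowering the height shows that the projections
\[
X^{n+1/2}\longrightarrow S_n\;,\qquad Y^{n+1/2}\longrightarrow T_n\tag{$\dagger$}
\]
are homotopy equivalences.

{\it Step 2. A weak inverse.}

Define $g\colon Y\to X$ as follows. Points of height $\le2$ are sent to the cone
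point. For $n\ge0$, let
\[
\begin{array}{lcll}
g(y,\,n+2)   & := & \big(g_n(y),\;n\big)
  & \text{for $y\in T_{n+1}$}\;,\\[1mm]
g(y,\,n+2+t) & := & \big(g_n(h_{n+1}(y,t)),\;n+t\big)
  & \text{for $y\in T_{n+2}$ and $t\in I$}\;.
\end{array}
\]
These formulas agree on overlaps, since $g_ng_{n+1}=g_{n+1}$. The map $g$ is
proper.

It sends $Y^{n+5/2}$ to $X^{n+1/2}$. Under $(\dagger)$, this restriction
corresponds to $g_n(h_{n+1}(-,\frac12))$, which is homotopic in $S_n$ to
$g_n|_{T_{n+2}}$. The latter map is homotopic in $T_n$ to the inclusion, and it is
the inclusion on $S_{n+2}$. So $g|_{Y^{n+5/2}}$ is homotopic in $Y^{n+1/2}$ to the
inclusion, and $g|_{X^{n+5/2}}$ is homotopic in $X^{n+1/2}$ to the inclusion.

The subspace $Y^{n+5/2}$ has a collar in $Y$. Hence the inclusion of
$Y\times\partial I\cup Y^{n+5/2}\times I$ into $Y\times I$ is a closed
cofibration. As $Y$ is contractible, the homotopy just found extends to a homotopy
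on $Y$ from the identity to $g$. The same argument applies to $X$. Since $n$ is
arbitrary, $g$ is a weak inverse of the inclusion.

{\it Step 3. There is no proper inverse.}

Assume that there are a proper map $g'\colon Y\to X$, a proper homotopy $H$ from
the identity of $Y$ to $g'$, and a proper homotopy $H'$ in $X$ from the identity
of $X$ to $g'|_X$. Choose $\frac12=r_0\le r_1\le r_2$ such that $H$ and $H'$ keep
points of height $\ge r_{i+1}$ at height $\ge r_i$, for $i=0,1$.

Let $k\ge r_2$ be an integer. The summand of $T_k$ with index $k$ is the circle
$M_0$. Let $a$ be the loop that runs through this circle at height $k+1$, based at
the point $x\in X$ given by $L_0$. Let $w:=H'(x,-)$ and $v:=H(x,-)$. These are
paths from $x$ to $g'(x)$. Writing concatenation from left to right, we let
\[
b\;:=\;w\cdot g'a\cdot w^{-1}\;,
\]
which is a loop at $x$ in $X^{r_1}$. Applying $H'$ to $b$ gives
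$g'b\simeq w^{-1}\cdot b\cdot w\simeq g'a$, as based loops in $X^{r_0}$. Applying
$H$ to $a$ and to $b$ now gives
\[
a\;\simeq\;v\cdot g'a\cdot v^{-1}\;\simeq\;v\cdot g'b\cdot v^{-1}\;\simeq\;b
\]
as based loops in $Y^{r_0}$. Project to $T_0$, in which the summand $M_k$ is open
and closed. We find that the loop $M_0$ is homotopic in $M_k$, rel base point, to
a loop in $L_k$. This contradicts Lemma \ref{LemChain}.(ii).
\end{proof}

\section{Work of Edwards--Hastings, Dydak--Geoghegan and Melikhov}
\label{SecWork}

By the theorem of {\sc Edwards} and {\sc Hastings} \cite{EH76a}, an invertible weak
proper homotopy class contains a proper homotopy equivalence. Theorem
\ref{ThMain}.(ii) says that, for the spaces considered there, {\it every} map in
such a class is a proper homotopy equivalence. Theorem \ref{ThCounter} shows that
in the generality of \cite{EH76a}, the passage to another representative cannot be
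avoided.

{\sc Dydak} and {\sc Geoghegan} \cite{DG82} singled out the effect of an unpointed
pro-homotopy equivalence on the fundamental pro-group as a problem of its own. To
my knowledge, their positive results require additional hypotheses, such as a
Mittag-Leffler condition. Theorem \ref{ThMain}.(i) and Corollary
\ref{CorShape}.(i) solve this problem for ends of locally compact ANRs and for
maps of compact metric spaces, without further hypotheses.

The group theory in Lemma \ref{LemChain} belongs to the same circle of ideas as
\cite{DG82} and as the unsplit homotopy idempotents of {\sc Dydak} and {\sc Minc}
and of {\sc Freyd} and {\sc Heller}; cf.\ \cite{FH93}. I claim no novelty for it. A
precedent for excluding such a base point phenomenon by homological means is the
theorem of {\sc Hastings} and {\sc Heller} \cite{HH82} that homotopy idempotents on
finite-dimensional complexes split.

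{\sc Melikhov} states in \cite[Sec.\ 1.D]{Me09}, referring to Theorem 3.9 there,
that the shape category and the strong shape category have the same isomorphisms
between finite-dimensional compacta. So that case of Corollary \ref{CorShape} is
not claimed as new. Theorem \ref{ThMain} goes beyond it in two directions. It
applies to ends that are not modelled on any compactum, where the fundamental
pro-group need not be pro-finitely generated. And it applies to
infinite-dimensional compacta, such as all countable-dimensional ones and all
suspensions.

What is left of the question of Chapman and Siebenmann for ANRs is the following.

\begin{Question}
Does Proposition \ref{PropCompress} hold without property C at infinity\,?
\end{Question}

By Lemma \ref{LemProper}, a positive answer would extend Theorem \ref{ThMain}.(ii)
to all locally compact ANRs, and Corollary \ref{CorShape}.(ii) to all compact
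metric spaces.

\end{document}
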